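# Pseudoconvex hulls and envelopes of holomorphy of mapping spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a Riemann domain over an arbitrary complex manifold, and let $\hat D$ be its pseudoconvex hull. We show that the pseudoconvex hull of any component of a space of maps $S\to D$ is an explicit covering of a component of the space of maps $S\to\hat D$. When $\hat D$ is Stein, this covering is the envelope of holomorphy. Applied to the complement of a compact set in a Stein manifold, this removes the proper disc hypothesis and the restriction to null-homotopic maps from Lempert's continuation theorem. It also determines his monodromy group in all regularity classes, including the continuous one, which he left open.

## 1. Introduction

Fix a compact smooth manifold $S$, possibly with boundary, a closed set $A\subset S$, and a regularity class $\mathcal R$. The class is either $C^k$ with $0\le k<\infty$, or $W^{k,p}$ with $1\le p<\infty$ and $kp>\dim S$. When $\mathcal R=C^0$, we allow $S$ to be any compact metric space. We write $I=[0,1]$, $\Delta$ for the unit disc, and $\mathbb T=\partial\Delta$.

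### Previous results

Let $M$ be a Stein manifold of dimension at least 2, and let $K\subset M$ be compact with $M'=M\setminus K$ connected. Fix $0\in M'$. Let $M'_{S,A}\subset M_{S,A}$ be the spaces of null-homotopic maps of class $\mathcal R$ that send $A$ to $0$. If $A\ne\emptyset$, assume that some proper holomorphic disc in $M$ passes through $0$ and avoids $K$. Under these assumptions Lempert [L2, Theorems 1.1, 1.2] proved the following.

1. Every Banach-valued holomorphic function on $M'_{S,A}$ continues analytically along every path in $M_{S,A}$ starting at the constant map.
2. Suppose $\mathcal R$ is contained in some $W^{k,2}$ with $2k>\dim S$. Then the *monodromy group*, formed by the classes of loops along which all these continuations are single valued, is the image of $\pi_1(M'_{S,A})\to\pi_1(M_{S,A})$.

The case $\mathcal R=C^0$ of (2) is explicitly left open there. A variant of (1) for $\mathbb C^n\setminus\{0\}$ is due to Greenfield (see [L2]).

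Later, Anakkar and Ivashkovich [AI] and Anakkar [An] proved extension from $W^{k,2}(S,H)$ to $W^{k,2}(S,\Delta^n)$ when $H$ is a standard Hartogs figure. They also allow nonlinear targets, which we do not discuss. Lempert [L3] proved a monodromy theorem for *bounded* multivalued functions on $C(S,M)$ when $M$ is simply connected. I know of no earlier determination of the hull or envelope of the mapping spaces of a general domain, even in $\mathbb C^2$.

### New results

A *domain over* a complex Banach manifold $\mathcal M$ is a connected Hausdorff space $X$ with a local homeomorphism $\pi:X\to\mathcal M$. A *morphism* is a continuous map commuting with the projections. *Pseudoconvex* means locally pseudoconvex over $\mathcal M$ (see §2).

The *pseudoconvex hull* of $X$ is a morphism from $X$ to a pseudoconvex domain through which every other such morphism factors. In finite dimensions its existence is classical, and we reprove it below. The *envelope of holomorphy* of $X$ is a morphism $X\to X'$ along which all holomorphic functions extend, and which factors through every other morphism with this property. Over a Stein manifold, pseudoconvex domains are Stein [DG], and hull and envelope coincide.

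Let $D$ be a domain over a finite dimensional complex manifold $M$, with pseudoconvex hull $j:D\to\hat D$. Let $x_0:S\to D$ be **any** map of class $\mathcal R$. It determines base maps into $D$, $\hat D$ and $M$. For each of these manifolds $N$, let $\mathcal R(N)$ be the complex Banach manifold of maps $S\to N$ of class $\mathcal R$ that agree with the base map on $A$. The components of the base maps are denoted
$$\mathcal D\longrightarrow\hat{\mathcal D}\longrightarrow\mathcal M .$$
Put
$$G=\operatorname{im}\big(\pi_1(\mathcal D,x_0)\to\pi_1(\hat{\mathcal D},jx_0)\big).$$
Let $Q\to\hat{\mathcal D}$ be the covering associated with $G$, and $J:\mathcal D\to Q$ the canonical lift.

**Theorem A.** *For every complex manifold $M$ and every domain $D$ over $M$, the morphism $J:\mathcal D\to Q$ is the pseudoconvex hull of $\mathcal D$ over $\mathcal M$. Every Banach-valued holomorphic function on $\mathcal D$ extends to $Q$. Every Banach-valued holomorphic germ at $x_0$ that continues along all paths in $\mathcal D$ continues along all paths in $\hat{\mathcal D}$ starting at $jx_0$.*

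**Theorem B.** *Suppose $\hat D$ is Stein, as it is whenever $M$ is Stein. Then $J:\mathcal D\to Q$ is the envelope of holomorphy of $\mathcal D$. Moreover, there is a single holomorphic function $f:\mathcal D\to\mathbb C$ whose continuation along a loop in $\hat{\mathcal D}$ based at $jx_0$ is single valued if and only if the class of the loop lies in $G$.*

**Corollary C.** *Let $M$ be a connected complex manifold with a smooth exhaustion function whose Levi form has at least two positive eigenvalues everywhere. Let $K\subset M$ be compact, with $D=M\setminus K$ connected. Then, for all $S,A,\mathcal R,x_0$, every Banach-valued holomorphic function on $\mathcal D$ continues along every path in $\mathcal M$ starting at $x_0$. If $M$ is Stein, the monodromy group is the image of $\pi_1(\mathcal D)\to\pi_1(\mathcal M)$.*

Corollary C contains both of Lempert's theorems. It needs no proper disc, no null-homotopy, and no Hilbertian regularity, and its continuation statement does not need $M$ to be Stein. When $S$ is a point and $M$ is Stein, the last assertion of Theorem A is due to Kerner [Ke].

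### Method

As in [L2], we slide analytic discs, so we need a homotopy lifting theorem for the map that sends a disc to its centre. Lempert proves one for discs with boundary in a strongly pseudoconvex shell. We prove one for arbitrary $D$, after replacing discs by *towers of discs*, a topological version of the finite analytic martingales of [BS].

We identify towers that are homotopic with fixed centre. For single discs this relation is due to Lárusson and Poletsky [LP], who left open whether the quotient is Hausdorff. A related quotient was used by Jöricke [Jö] to describe envelopes of domains in Stein surfaces.

The main new ingredient is Lemma 4.1, which glues families of towers along a partition of unity by adding one more level. It gives both the Hausdorff property and homotopy lifting. Theorem B follows from Theorem A and Schottenloher's solution of the Levi problem [Sc].

## 2. Preliminaries

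### Lifts

Let $\pi:X\to\mathcal M$ be a local homeomorphism, with $X$ Hausdorff. We use three standard facts.

**(L1)** Two lifts of a map from a connected space are equal if they agree at one point.

**(L2)** Let $H:I\times P\to\mathcal M$ be continuous, with a given continuous lift of $H(0,\cdot)$. The set $P'$ of those $p$ for which the path $H(\cdot,p)$ lifts from the given initial point is open. These lifts form a continuous map on $I\times P'$.

**(L3)** Let $X'$ and $X$ be domains with base points over the same point. Suppose that the projection of every path in $X'$ starting at the base point lifts to $X$ from the base point, and that closed paths in $X'$ give closed lifts. Then the endpoints of the lifts define a morphism $X'\to X$.

### Pseudoconvexity

An *analytic disc* is a continuous map on $\overline\Delta$ that is holomorphic on $\Delta$.

Let $U\subset\mathcal M$ be a coordinate ball, identified with a ball in a Banach space. For $\xi\in\pi^{-1}U$, let $\delta_U(\xi)$ be the supremum of the radii of balls in $U$, centred at $\pi\xi$, over which there is a section through $\xi$. This function is positive, continuous and bounded.

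We call $X$ *pseudoconvex* if $\mathcal M$ is covered by coordinate balls $U$ for which $-\log\delta_U$ is plurisubharmonic. In finite dimensions $\pi^{-1}U$ is then Stein, by Oka's theorem.

**Lemma 2.1.** *$X$ is pseudoconvex if and only if it has the following property.*

**(CP)** *Let $F:I\times\overline\Delta\to\mathcal M$ be a continuous family of analytic discs, with a given lift of $F(0,\cdot)$. If the paths $F(\cdot,\zeta)$ lift from the given initial points for all $\zeta\in\mathbb T$, then they do so for all $\zeta\in\overline\Delta$.*

*Proof.* Assume (CP). Let $g$ be an analytic disc in $\pi^{-1}U$, and let $h$ be a polynomial with $|e^h|\le\delta_U\circ g$ on $\mathbb T$. For $\|v\|<1$, the discs $\pi g+te^hv$, $t\in I$, lie in $U$ by the maximum principle, and their boundary paths lift. By (CP) and (L2), $\delta_U(g(0))\ge|e^{h(0)}|$. Hence $-\log\delta_U$ is plurisubharmonic.

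For the converse we patch local boundary distances, a classical device (cf. [El]). By (L2) and compactness, the set of $t$ such that $F$ lifts on $[0,t]\times\overline\Delta$ is open in $I$. Let $t_0>0$ be its supremum, and write $\tilde F$ for the lift. It suffices to show that every path $F(\cdot,\zeta)$ lifts over $[0,t_0]$.

Choose $t_1<t_0$, a finite relatively open cover $\{V_l\}$ of $\overline\Delta$, and balls $U_l$ as in the definition, such that $F([t_1,t_0]\times\overline V_l)\subset U_l$. For $t\in[t_1,t_0)$ and $\zeta\in V_l$ put
$$u_l(t,\zeta)=-\log\delta_{U_l}(\tilde F(t,\zeta)).$$
Coordinate changes are uniformly bi-Lipschitz on small balls centred in a compact set. Therefore $|u_l-u_m|\le C$ on overlaps, with $C$ independent of $t$.

Choose smooth $\chi_l:\overline\Delta\to I$ supported in $V_l$, such that the relative interiors of the sets $\{\chi_l=1\}$ cover $\overline\Delta$. For a large $C'$, independent of $t$, the function
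$$\max_{l:\,\zeta\in V_l}\big(u_l(t,\zeta)+(C+1)\chi_l(\zeta)\big)+C'|\zeta|^2$$
is continuous on $\overline\Delta$ and subharmonic on $\Delta$. Indeed, the $l$-th term does not realize the maximum near the relative boundary of $V_l$.

On $\mathbb T$ this function is bounded above uniformly in $t$, since $\tilde F$ is continuous on $I\times\mathbb T$. By the maximum principle, all the distances $\delta_{U_l}(\tilde F(t,\zeta))$ have a common positive lower bound. So the paths lift up to $t_0$. ∎

**Lemma 2.2.** *The sheaf space of germs of holomorphic maps from $\mathcal M$ to a Banach space is pseudoconvex.*

*Proof.* It is Hausdorff by the identity theorem. It suffices to check (CP) over a coordinate ball. Take $F,\tilde F,t_0$ as above.

The germs in the compact set $\tilde F(I\times\mathbb T)$ are represented on balls of a fixed radius $r$ by maps bounded by a fixed $C$. For $t<t_0$, the $k$-th homogeneous Taylor term of $\tilde F(t,\zeta)$, evaluated at a vector $v$, is an analytic disc as a function of $\zeta$. Its norm is at most $C\|v\|^k/r^k$ on $\mathbb T$, hence on $\overline\Delta$. Thus all these germs extend to balls of radius $r$, and the paths lift up to $t_0$. ∎

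### Mapping spaces

Fix a Hermitian metric on $M$. There is a smooth map $\exp$ from a neighbourhood of the zero section of $TM$ to $M$ with the following properties [L3, Lemma 2.1]. It is holomorphic on fibres, $\exp(0_z)=z$, and $v\in T_zM\mapsto(z,\exp v)$ is a diffeomorphism onto a neighbourhood of the diagonal.

The charts of $\mathcal R(M)$ are $v\mapsto\exp\circ v$, where $v$ is a small section of $x^*TM$ of class $\mathcal R$ vanishing on $A$. We use the following basic properties; see [L1, L2, L3, An].

* Composition $(g,x)\mapsto g(\cdot,x(\cdot))$ is jointly continuous for smooth $g$ and $x$ of class $\mathcal R$.
* A continuous map $\Delta\to\mathcal R(M)$ is holomorphic if and only if its evaluations at all $s\in S$ are.
* If $N$ is a domain over $M$, then $\mathcal R(N)\to\mathcal R(M)$ is locally biholomorphic.

Regularity and convergence in $\mathcal R$ can be checked locally on $S$, in local coordinates on the target. Together with (L2), this gives:

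**(P)** A path $x_t$ in $\mathcal R(M)$ lifts to $\mathcal R(N)$ from $y$ if and only if, for each $s\in S$, the path $x_t(s)$ lifts to $N$ from $y(s)$.

By (P) and Lemma 2.1, if $N$ is pseudoconvex over $M$, then *every covering of a component of $\mathcal R(N)$ is pseudoconvex over $\mathcal R(M)$*.

### The manifold of discs

Let $\mathcal B$ be the space of analytic discs in $M$, with the uniform topology, and let $n=\dim M$. By Forstnerič [Fo, Theorems 1.1, 1.2], the graph of any disc has a neighbourhood in $\mathbb C\times M$ with a biholomorphism $(\zeta,z)\mapsto(\zeta,\theta_\zeta(z))$ onto an open subset of $\mathbb C\times\mathbb C^n$. These maps make $\mathcal B$ a complex Banach manifold.

We write the charts as
$$\varphi\mapsto(\varphi(0),w),\qquad w(\zeta)=\theta_\zeta(\varphi(\zeta))-\theta_0(\varphi(0)).$$
Here $w$ belongs to the Banach space of analytic discs in $\mathbb C^n$ centred at $0$.

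A *box* is an open subset of $\mathcal B$ that such a chart maps onto a product $V\times W$, with $V\subset M$ open and $W$ open and convex. Every disc lies in a box. Every constant disc lies in a *flat* box, meaning that $\theta_\zeta$ is independent of $\zeta$. In a flat box the constant discs are those with $w=0$.

## 3. Towers of discs

Define metrizable spaces $\mathcal T_k$ and *centre maps* $c:\mathcal T_k\to M$ inductively. Let $\mathcal T_0=D$, with $c$ its projection. Put
$$\mathcal T_{k+1}=\{(\varphi,\psi)\in\mathcal B\times C(\mathbb T,\mathcal T_k):\ c\circ\psi=\varphi|_{\mathbb T}\},\qquad c(\varphi,\psi)=\varphi(0).$$
Embed $\mathcal T_k$ in $\mathcal T_{k+1}$ by sending $a$ to the pair of constant maps $(c(a),a)$. Elements of $\mathcal T=\bigcup_k\mathcal T_k$ are called *towers*.

A *family* is a continuous map into some $\mathcal T_k$. A *section* over $V\subset M$ is a family $\sigma$ on $V$ with $c\circ\sigma=\mathrm{id}$.

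**Lemma 3.1.** *Let $Z$ be a compact metric space, $Z_0\subset Z$ closed, and $g:Z\to M$ continuous. Every continuous lift $a:Z_0\to\mathcal T_k$ of $g|_{Z_0}$ extends to a continuous lift of $g$ on a neighbourhood of $Z_0$.*

*Proof.* We first prove this with $\mathcal B$ in place of $\mathcal T_k$, by the usual argument for neighbourhood extensors. Write $Z_0=Z_1\cup\dots\cup Z_m$, with $Z_l$ compact and $a(Z_l)$ contained in a box $V_l\times W_l$.

Suppose $a$ has been extended to a compact set $C\supset Z_0$. Choose a compact neighbourhood $N$ of $Z_l$ such that $g(N)\subset V_l$ and $a(N\cap C)$ lies in the box. By Dugundji's extension theorem, the $W_l$-component of $a$ extends from $N\cap C$ to a continuous map $N\to W_l$. This extends the lift to $C\cup N$. Do this for $l=1,\dots,m$.

The same proof, with $W_l$ a point, applies to $\mathcal T_0$.

Finally, let $a=(\varphi,\psi)$ take values in $\mathcal T_{k+1}$. Extend $\varphi$ to a compact neighbourhood $Z'$ of $Z_0$. By induction, $\psi$ extends from $Z_0\times\mathbb T$ to a neighbourhood in $Z'\times\mathbb T$, as a lift of $(z,\zeta)\mapsto\varphi(z)(\zeta)$. That neighbourhood contains $Z''\times\mathbb T$ for a neighbourhood $Z''$ of $Z_0$. ∎

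Write $a\sim b$ if the towers $a,b$ are joined, in some $\mathcal T_k$, by a path with constant centre. Let $[a]$ denote the class of $a$.

**Lemma 3.2.** *Let $a,b$ be families on a compact metric space $P$, with $c\circ a=c\circ b$ and $a(p_0)\sim b(p_0)$. Then:*

1. *$a(p)\sim b(p)$ for $p$ near $p_0$;*
2. *there is a family $a'$ with $a'(p)\sim a(p)$ for all $p$, and $a'(p_0)=b(p_0)$.*

*Proof.* The families $a,b$ and a connecting path give a lift of $(t,p)\mapsto c(a(p))$ on $(\{0,1\}\times P)\cup(I\times\{p_0\})$. Lemma 3.1 extends it to a lift $H$ on $I\times U$, for a neighbourhood $U$ of $p_0$. This proves (1).

For (2), take a continuous $\chi:P\to I$ supported in $U$, with $\chi(p_0)=1$. Put $a'(p)=H(\chi(p),p)$ on $U$, and $a'=a$ elsewhere. ∎

By Lemma 3.1, every tower lies on a section over an open set. By Lemma 3.2(1), the sets $[\sigma(V)]$, for sections $\sigma$ over open sets $V$, form a basis for a topology on $\mathcal T/{\sim}$. In this topology the centre map $\mathcal T/{\sim}\to M$ is a local homeomorphism.

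If $a$ is a family on a compact metric space, then $p\mapsto[a(p)]$ is continuous. To see this, compare $a$ near $p_0$ with $\sigma\circ c\circ a$, where $\sigma$ is a section through $a(p_0)$.

Let $Y$ be the component of $\mathcal T/{\sim}$ that contains the classes of the points of $D$. Write $\pi:Y\to M$ for the centre map and $j:D\to Y$ for $d\mapsto[d]$. We shall prove that $Y=\hat D$.

## 4. Gluing towers and lifting homotopies

For a continuous map $x:P\to M$ on a compact metric space, put
$$B_r=\{(p,v):p\in P,\ v\in T_{x(p)}M,\ |v|\le r\}.$$
Radii are always taken small enough for $\exp$ to be defined.

**Lemma 4.1 (gluing).** *Let $a$ be a family on $P$, and $x=c\circ a$. Let $\lambda_1,\dots,\lambda_m$ be a continuous partition of unity on $P$. Suppose that $\sigma_l$ is a family on the part of $B_{2r}$ over $\operatorname{supp}\lambda_l$, with*
$$c(\sigma_l(p,v))=\exp v,\qquad\sigma_l(p,0)=a(p).$$
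*Then there is a family $\Sigma$ on $B_r$ with*
$$c(\Sigma(p,v))=\exp v,\qquad\Sigma(p,0)=a(p),$$
*such that $\Sigma(p,v)\sim\sigma_l(p,v)$ whenever $\lambda_l(p)=1$.*

*Proof.* Choose $k$ so that all the given families take values in $\mathcal T_k$. Put $\Lambda_0=0$ and $\Lambda_l=\lambda_1+\dots+\lambda_l$. Using principal branches, define
$$g_p(\zeta)=\prod_{l=1}^m\big(1-e^{-2\pi i\Lambda_l(p)}\zeta\big)^{1/m}.$$
This function is continuous on $P\times\overline\Delta$ and holomorphic in $\zeta\in\Delta$. It satisfies
$$g_p(0)=1,\qquad|g_p|\le2,\qquad g_p(e^{2\pi i\Lambda_l(p)})=0\quad(0\le l\le m).$$

For $(p,v)\in B_r$ put $\varphi_{p,v}(\zeta)=\exp(g_p(\zeta)v)$. We lift the boundary of this disc by using $\sigma_l$ on the $l$-th arc:
$$\psi_{p,v}(e^{2\pi i\theta})=\sigma_l\big(p,\,g_p(e^{2\pi i\theta})v\big)\quad\text{if }p\in\operatorname{supp}\lambda_l,\ \ \Lambda_{l-1}(p)\le\theta\le\Lambda_l(p).$$
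The $m$ closed sets of pairs $(p,\theta)$ described here cover $P\times I$. If $(p,\theta)$ belongs to two of them, or if $\theta\in\{0,1\}$, then $\theta$ is one of the numbers $\Lambda_l(p)$. There $g_p$ vanishes, and every applicable formula gives $a(p)$. Hence $\psi$ is well defined and jointly continuous.

So $\Sigma=(\varphi,\psi)$ is a family in $\mathcal T_{k+1}$. Its centre is $\exp v$, and $\Sigma(p,0)=a(p)$.

If $\lambda_l(p)=1$, then
$$\tau\mapsto\Big(\zeta\mapsto\exp(g_p(\tau\zeta)v),\ \ \zeta\mapsto\sigma_l(p,g_p(\tau\zeta)v)\Big),\qquad\tau\in I,$$
is a path with constant centre from $\sigma_l(p,v)$ to $\Sigma(p,v)$. ∎

The essential feature is that the radius is only halved, however many pieces are glued.

**Proposition 4.2.** *$Y$ is Hausdorff.*

*Proof.* Two points that cannot be separated lie over the same point $z_0$. Represent them by sections $\sigma_1,\sigma_2$ over a compact neighbourhood $V$ of $z_0$. Every neighbourhood of $z_0$ contains a point $z$ with $\sigma_1(z)\sim\sigma_2(z)$.

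Choose $r>0$, and then such a point $z$, so that $\exp$ maps the closed $2r$-ball of $T_zM$ into $V$, and $z_0=\exp v_0$ for some $v_0\in T_zM$ with $|v_0|\le r$. By Lemma 3.2(2), we may assume $\sigma_1(z)=\sigma_2(z)$.

Apply Lemma 4.1 with $P=I$, the constant family $a=\sigma_1(z)$, the partition of unity $(1-p,p)$, and the families $(p,v)\mapsto\sigma_l(\exp v)$. The path $p\mapsto\Sigma(p,v_0)$ has constant centre $z_0$. Therefore
$$\sigma_1(z_0)\sim\Sigma(0,v_0)\sim\Sigma(1,v_0)\sim\sigma_2(z_0),$$
and the two points coincide. ∎

Thus $Y$ is a domain over $M$.

**Theorem 4.3 (homotopy lifting).** *Let $P$ be a compact metric space, $h:I\times P\to Y$ continuous, and $a_0$ a family with $[a_0]=h(0,\cdot)$. There is a family $H$ on $I\times P$ with $[H]=h$ and $H(0,\cdot)=a_0$, such that $H(\cdot,p)$ is constant whenever $h(\cdot,p)$ is constant.*

*Proof.* By compactness there is $r>0$ with the following property. For every $y\in h(I\times P)$ there is a section $\sigma$, with $[\sigma(\pi y)]=y$, over the image under $\exp$ of the closed $2r$-ball in $T_{\pi y}M$. By Lemma 3.2(2), this section can be made to pass through **any** prescribed representative of $y$.

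Choose $0=t_0<\dots<t_N=1$ so finely that, for $t\in[t_\nu,t_{\nu+1}]$,
$$\pi h(t,p)=\exp v(t,p),\qquad v(t,p)\in T_{\pi h(t_\nu,p)}M,\quad|v(t,p)|\le r.$$
The vector $v(t,p)$ is unique and continuous on $[t_\nu,t_{\nu+1}]\times P$. Suppose $H$ has been constructed up to time $t_\nu$. Put $a=H(t_\nu,\cdot)$, and form $B_{2r}$ using $x=c\circ a$.

Fix $p_0\in P$. The family $a$ lifts $\exp:B_{2r}\to M$ along the zero section. A section through $a(p_0)$, as above, lifts it along the fibre over $p_0$. These lifts agree at $(p_0,0)$. By Lemma 3.1 they extend to a neighbourhood of the union, and that neighbourhood contains the whole of $B_{2r}$ over a neighbourhood of $p_0$.

Finitely many such neighbourhoods cover $P$. Choose a subordinate partition of unity, take $\Sigma$ from Lemma 4.1, and put
$$H(t,p)=\Sigma(p,v(t,p)),\qquad t\in[t_\nu,t_{\nu+1}].$$
This continues $H$, and $c\circ H=\pi h$. By Proposition 4.2 and (L1), $[H]=h$. If $h(\cdot,p)$ is constant, then $v(\cdot,p)=0$, so $H(\cdot,p)$ is constant. ∎

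**Proposition 4.4.** *$Y$ is pseudoconvex over $M$, and $j_*:\pi_1(D)\to\pi_1(Y)$ is onto.*

*Proof.* Let $F$ satisfy the hypotheses of (CP). By preceding it with the discs $\zeta\mapsto F(0,\tau\zeta)$, $\tau\in I$, we may assume that $F(0,\cdot)$ is constant, with constant lift $[a]$.

By (L2) and Theorem 4.3, there is a family $\psi$ on $I\times\mathbb T$ with $c\circ\psi=F|_{I\times\mathbb T}$ and $\psi(0,\cdot)=a$. Given $w\in\Delta$, take an automorphism $\mu$ of $\Delta$ with $\mu(0)=w$. Then
$$t\mapsto\big[\big(F(t,\mu(\cdot)),\ \psi(t,\mu(\cdot))\big)\big]$$
lifts the path $F(\cdot,w)$ from $[a]$. This proves (CP).

Fix $d\in D$. By Theorem 4.3, a loop in $Y$ at $j(d)$ lifts to a path from $d$ to a tower equivalent to $d$. Closing this path with constant centre, we represent the homotopy class by $[a_t]$, where $a_t$ is a loop at $d$ in some $\mathcal T_k$.

If $k>0$, write $a_t=(\varphi_t,\psi_t)$. By (CP), the discs $\varphi_t$ lift to $\Phi:I\times\overline\Delta\to Y$ with boundary values $[\psi_t]$. By (L1),
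$$\Phi(0,\cdot)=\Phi(1,\cdot)=j(d),\qquad\Phi(t,0)=[a_t].$$
Hence $[a_t]$ is homotopic to $[\psi_t(1)]$, and $\psi_t(1)$ is a loop in $\mathcal T_{k-1}$. After $k$ steps we reach a loop in $D$. ∎

## 5. Proof of Theorem A

In this section
$$P=I\times S,\qquad P_0=(\{0\}\times S)\cup(I\times A).$$
We regard a path $\gamma$ in $\mathcal M$ also as a map $P\to M$. Towers depend only continuously on parameters, so we first restore the regularity.

**Lemma 5.1.** *Let $\gamma$ be a path in $\mathcal M$. Let $\varphi:P\to\mathcal B$ be continuous, with $\varphi(p)(0)=\gamma(p)$, and with $\varphi(p)$ a constant disc for $p\in P_0$. Then $\varphi$ can be uniformly approximated by maps $\varphi'$ with the same properties, for which*
$$F(t,\zeta)=\big(s\mapsto\varphi'(t,s)(\zeta)\big)$$
*is a continuous family of analytic discs in $\mathcal M$.*

*Proof.* If $\mathcal R=C^0$, take $\varphi'=\varphi$.

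Otherwise, call a map $P\to\mathcal B$ *regular* at a point if, near that point, it has the form $p\mapsto R(p,\gamma(p))$, where $R$ is a smooth map from an open subset of $P\times M$ to $\mathcal B$. For such $R$, all derivatives of $R(t,s,z)(\zeta)$ with respect to $(s,z)$ are jointly continuous in $(t,s,z,\zeta)$. By the properties of mapping spaces recalled in §2, it therefore suffices to make $\varphi'$ regular everywhere.

Cover $P$ by finitely many open sets $O_l$ such that $\varphi(\overline O_l)$ lies in a box $V_l\times W_l$. Arrange that the box is flat whenever $\overline O_l$ meets $P_0$. Choose smooth $\chi_l:P\to I$ supported in $O_l$, such that the interiors of the sets $\{\chi_l=1\}$ cover $P$.

We modify $\varphi$ once for each $l$. At the $l$-th step, write the current map as $(\gamma,w)$ on $\overline O_l$. Approximate $w$ by
$$w'=\sum_\alpha\eta_\alpha\,w(p_\alpha),$$
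where $\{\eta_\alpha\}$ is a fine finite smooth partition of unity near $\overline O_l$, and $p_\alpha\in\overline O_l\cap\operatorname{supp}\eta_\alpha$. Choose $p_\alpha$ in $P_0$ whenever possible. Then $w'=w=0$ on $P_0\cap\overline O_l$.

Replace $w$ by $(1-\chi_l)w+\chi_lw'$. This preserves the centres and the values on $P_0$. The new map is regular wherever the old one was, and also in the interior of $\{\chi_l=1\}$. The changes can be arbitrarily small, so every $\overline O_m$ is still mapped into its box. After the last step the map is regular everywhere. ∎

Let $\mathcal Y$ be the component of $jx_0$ in $\mathcal R(Y)$.

**Proposition 5.2.** *Let $X$ be a pseudoconvex domain over $\mathcal M$, and let $\xi_0\in X$ lie over the base map. Suppose that the projection of every path in $\mathcal D$ starting at $x_0$ lifts to $X$ from $\xi_0$. Then so does the projection of every path in $\mathcal Y$ starting at $jx_0$.*

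*Proof.* A path in $\mathcal Y$ is a homotopy $I\times S\to Y$ that is stationary on $A$. Let $\gamma$ be its projection to $\mathcal M$. Theorem 4.3, with initial family $x_0:S\to\mathcal T_0$, gives a family $H:P\to\mathcal T_k$ such that
$$c\circ H=\gamma,\qquad H(t,s)=x_0(s)\quad\text{for }(t,s)\in P_0.\tag{$*_k$}$$
We show by induction on $k$ that *every* path $\gamma$ in $\mathcal M$ admitting such a family lifts to $X$ from $\xi_0$.

If $k=0$, then $H$ is a path in $\mathcal D$ by (P), and the hypothesis applies.

Suppose the claim holds for $k$, and let $H=(\varphi,\psi)$ satisfy $(*_{k+1})$. Let $L\subset M$ be a compact neighbourhood of the union of the discs $\varphi(p)$. Apply Lemma 3.1 to the projection $P\times\mathbb T\times L\to M$, with the lift $\psi$ on the graph $\{z=\varphi(p)(\zeta)\}$. We obtain a $\mathcal T_k$-valued family $\tau$ near that graph, with
$$c(\tau(p,\zeta,z))=z,\qquad\tau\big(p,\zeta,\varphi(p)(\zeta)\big)=\psi(p)(\zeta).$$

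Take $\varphi'$ and $F$ from Lemma 5.1, with $\varphi'$ so close to $\varphi$ that
$$\psi'_\zeta(p)=\tau\big(p,\zeta,\varphi'(p)(\zeta)\big)$$
is defined for all $p\in P$ and $\zeta\in\mathbb T$. Since $\varphi'=\varphi$ on $P_0$, the family $\psi'_\zeta$ satisfies $(*_k)$ for the path $F(\cdot,\zeta)$. By induction, all these boundary paths lift from $\xi_0$.

The disc $F(0,\cdot)$ is constant and lifts to $\xi_0$. By (CP), the path $F(\cdot,0)=\gamma$ lifts too. ∎

*Proof of Theorem A.* Let $Q_Y\to\mathcal Y$ be the covering associated with the image of $\pi_1(\mathcal D)$. It is pseudoconvex over $\mathcal M$, by Proposition 4.4 and §2.

Let $\kappa:\mathcal D\to X$ be a morphism to a pseudoconvex domain. By Proposition 5.2, the projection of every path in $\mathcal Y$ from the base point lifts to $X$ from $\kappa(x_0)$. The same is then true for paths in $Q_Y$.

A based loop in $Q_Y$ projects to a loop in $\mathcal Y$ that is homotopic to the image of a loop $\beta$ in $\mathcal D$. All paths in this homotopy lift to $X$, and by (L2) their lifts have the same endpoint. One of these lifts is the closed path $\kappa\beta$.

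By (L3) we obtain a morphism $Q_Y\to X$. By (L1), its composition with $\mathcal D\to Q_Y$ is $\kappa$, and it is the only such morphism. Thus $Q_Y$ is the pseudoconvex hull of $\mathcal D$.

Apply this first with $S$ a point and $A=\emptyset$. In that case $Q_Y=Y$ by Proposition 4.4, so $Y=\hat D$. For general $S$ we therefore have $\mathcal Y=\hat{\mathcal D}$ and $Q_Y=Q$. This proves the first assertion.

A holomorphic function on $\mathcal D$ defines a morphism into a component of the sheaf of germs. That component is pseudoconvex by Lemma 2.2, so the function extends to $Q$. The last assertion is Proposition 5.2, applied to the component of the given germ. ∎

## 6. Proofs of Theorem B and Corollary C

We use the following theorem of Schottenloher [Sc]. *Every pseudoconvex domain over a Banach space with a Schauder basis is the domain of existence of a holomorphic function.* In particular, that function has different Taylor series at different points of a fibre. Pseudoconvexity here is the global condition on the boundary distance. It follows from (CP) by the first paragraph of the proof of Lemma 2.1, with $U$ the whole space.

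**Lemma 6.1.** *If $\hat D$ is Stein, there is a holomorphic function $\hat f:Q\to\mathbb C$ that is injective on the fibre over $y_0=jx_0$.*

*Proof.* Embed $\hat D$ as a closed submanifold of $\mathbb C^N$. By [DG], it has a pseudoconvex neighbourhood $\Omega$ with a holomorphic retraction $\rho:\Omega\to\hat D$. Put
$$E=\{v\in C(S,\mathbb C^N):v|_A=0\}.$$
The space of continuous functions on a compact metric space has a Schauder basis [Se]. So does each of its closed hyperplanes, since all closed hyperplanes of a Banach space are isomorphic. Now $E$ is a finite sum of copies of $C(S)$, or of a hyperplane in $C(S/A)$. Hence $E$ has a basis.

Let $\mathcal W$ be the component of $y_0$ in $\{y\in y_0+E:y(S)\subset\Omega\}$. The inclusion $\iota:\hat{\mathcal D}\to\mathcal W$ is holomorphic. We claim that it is injective on $\pi_1$.

Suppose a loop $\beta:\mathbb T\to\hat{\mathcal D}$ extends to a continuous map $H:\overline\Delta\to\mathcal W$. If $\mathcal R=C^0$, then $\rho\circ H$ contracts it in $\hat{\mathcal D}$. Otherwise put
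$$H_0(r\zeta)=y_0+r(\beta(\zeta)-y_0),\qquad r\in I,\ \zeta\in\mathbb T.$$
The continuous function $H-H_0$ on $\overline\Delta\times S$ vanishes on $(\mathbb T\times S)\cup(\overline\Delta\times A)$. Approximate it uniformly by a smooth function $H_1$ that vanishes near this set. Then $\rho\circ(H_0+H_1)$ contracts $\beta$ in $\hat{\mathcal D}$. This proves the claim.

Let $\widetilde{\mathcal W}\to\mathcal W$ be the covering associated with $\iota_*G$. The map $\iota$ lifts to a holomorphic map $Q\to\widetilde{\mathcal W}$. By the claim, this lift is injective on the fibre over $y_0$. The fibres of $\widetilde{\mathcal W}$ are countable, because $\mathcal W$ is open in a separable affine Banach space.

By (P), $\widetilde{\mathcal W}$ satisfies (CP) over $y_0+E$. Take a function on $\widetilde{\mathcal W}$ given by Schottenloher's theorem, and let $T_k(\xi)$ be the $k$-th homogeneous term of its Taylor series at $\xi$. By the Cauchy estimates,
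$$f_v(\xi)=\sum_{k\ge0}\frac{T_k(\xi)(v)}{k!}$$
is holomorphic in $(\xi,v)\in\widetilde{\mathcal W}\times E$.

For distinct $\xi,\xi'$ over $y_0$, the entire function $v\mapsto f_v(\xi)-f_v(\xi')$ is not identically zero, so its zero set is nowhere dense. By Baire's theorem, some $f_v$ is injective on the fibre. Its pullback to $Q$ is the required function. ∎

*Proof of Theorem B.* Put $f=\hat f\circ J$. The continuation of $f$ along a path in $\hat{\mathcal D}$ is given by $\hat f$ along the lifted path in $Q$. By Lemma 6.1, the continuation along a based loop is single valued exactly when the lift is closed, that is, when the class of the loop lies in $G$.

All holomorphic functions on $\mathcal D$ extend to $Q$, by Theorem A. Let $\kappa:\mathcal D\to X$ be another morphism along which they all extend. We construct a morphism $X\to Q$.

Keep the embedding $\hat D\subset\mathbb C^N$. For each $s\in S$, the map $x\mapsto j(x(s))$ extends to a holomorphic map $g_s:X\to\mathbb C^N$. The submanifold $\hat D$ is a common zero set of entire functions. So the identity theorem gives $g_s(X)\subset\hat D$, and then shows that $g_s(\xi)$ lies over $(\pi\xi)(s)$.

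By (P), the projection of every path in $X$ from $\kappa(x_0)$ lifts to $\hat{\mathcal D}$, and hence to $Q$. If the path is closed, its lift to $\hat{\mathcal D}$ is closed, because each $g_s$ is single valued. Since $f$ extends to $X$, its continuation along this loop is single valued. Hence the lift to $Q$ is closed as well.

By (L3) and (L1), there is a morphism $X\to Q$ whose composition with $\kappa$ is $J$. ∎

*Proof of Corollary C.* By Theorems A and B, it suffices to show that $\hat D=M$. For Stein $M$ this is the Hartogs–Serre theorem. In general it follows by the usual descent through level sets (compare [MP]).

Let $u$ be the exhaustion function. We use the following case of a theorem of Andreotti and Grauert [AG, Théorème 10]. *If the Levi form of $u$ has at least two positive eigenvalues at $z$, then $z$ has arbitrarily small neighbourhoods $U$ such that every holomorphic function on $U\cap\{u>u(z)\}$ extends to $U$.*

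Call a section of $\hat D\to M$ over $\{u>t\}$ *good* if it agrees with $j$ outside a compact set. Good sections exist for large $t$. They are unique, because $u$ has no local maximum and so $\{u>t\}$ has no relatively compact component.

Suppose that the infimum $t_0$ of the values $t$ admitting a good section is finite. By uniqueness, there is a good section $\sigma$ over $\{u>t_0\}$. Let $u(z)=t_0$. Over a small ball about $z$, the domain $\hat D$ is Stein, so it embeds as a closed submanifold of a Euclidean space. By the theorem just quoted and the identity theorem, $\sigma$ extends as a section near $z$.

Thus $\sigma$ extends continuously to $\{u\ge t_0\}$, which is the closure of $\{u>t_0\}$. Apply the case $k=0$ of Lemma 3.1, with $\hat D$ in place of $D$, on the compact set $\{u\le t_0+1\}$. It extends $\sigma$ to $\{u>t_0-\varepsilon\}$ for some $\varepsilon>0$, a contradiction.

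So $\hat D\to M$ has a global section. Its image is open and closed, whence $\hat D=M$. ∎

### Two examples

1. Let $D$ be any domain over $\mathbb C^n$ whose envelope of holomorphy is a convex domain in $\mathbb C^n$. Then $\mathcal R(\hat D)$ is convex. By Theorem B, it is the envelope of holomorphy of **each** component of $\mathcal R(D)$.

2. Take the example of Gompf and Lempert [L2, §7]: $M=\{z\in\mathbb C^3:\sum z_l^2=1\}$ and $D=M\setminus\mathbb R^3$. These are homotopy equivalent to $S^2$ and $\mathbb{RP}^3$, respectively. For free null-homotopic loops, $\pi_1(\mathcal M)=\mathbb Z$ and $\pi_1(\mathcal D)=\mathbb Z/2$, so $G=0$. Hence the envelope of $\mathcal D$ is the infinitely sheeted universal covering of $\mathcal M$. This holds also for **continuous** loops, where the integral used in [L2] to exhibit monodromy is not defined.
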